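# An equivariant Stirling formula for $\overline{\mathcal M}_{0,n}$ and ultra-log-concavity of the polynomials $p_m^{(k)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aluffi, Marcolli and Nascimento expressed the Poincaré polynomial of $\overline{\mathcal M}_{0,n}$ through Stirling numbers. We extend their formula to the graded trace of an arbitrary permutation of the marked points. The extension also covers the Chen–Gibney–Krashen and Fulton–MacPherson spaces in every dimension. We then prove the conjecture stated in their paper: the polynomials $p_m^{(k)}$ that govern the Betti numbers of $\overline{\mathcal M}_{0,n}$ are log-concave, and all but three are ultra-log-concave. This was previously known for $m\le100$.

## 1. Known and new results

### 1.1. The formula

Let $s$ and $S$ denote the signed Stirling numbers of the first kind and the Stirling numbers of the second kind. The main theorem of [AMN] states that, for $n\ge2$,

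$$\sum_i\dim H^{2i}(\overline{\mathcal M}_{0,n+1})\,q^i=(1-q)^n\sum_{k,j\ge0}s(k+n,k+n-j)\,S(k+n-j,k+1)\,q^{k+j}.\tag{1}$$

Eur, Ferroni, Matherne, Pagaria and Vecchi [EFMPV] reproved (1) and found a second formula. Cotti [C] derived both from the Getzler–Manin functional equation. Poincaré polynomials of the type B analogue and of heavy-light Hassett spaces are studied in [FPV] and [L].

For the action of the symmetric group, Getzler [G1, G2] determined the generating series implicitly, as a plethystic inverse. Recursive algorithms are due to Bergström–Minabe [BM] and Choi–Kiem–Lee [CKL2]. The formula of [CKL1] is a sum of representations over weighted rooted trees. Rains [R] gave a formula in terms of the cycle type for the *real* locus. We give one for the complex variety, with (1) as its value at the identity.

Let $T_{r,n}$ be the space of $n$-pointed rooted trees of $r$-dimensional projective spaces [CGK]. Then $T_{1,n}=\overline{\mathcal M}_{0,n+1}$, with $\mathfrak S_n$ fixing the last point. Let $V[n]$ be the Fulton–MacPherson space of $V$. For $\sigma$ acting on a smooth projective variety $Z$, put

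$$\chi_\sigma(Z)=\sum_{i,j}(-1)^{i+j}\operatorname{tr}(\sigma\mid H^{i,j}(Z))\,x^iy^j,\qquad q=xy,\qquad Q=q^r.$$

For $T_{r,n}$ and $\overline{\mathcal M}_{0,n}$ this equals $\sum_i\operatorname{tr}(\sigma\mid H^{2i})q^i$.

Let $\mu$ be the Möbius function. For a sequence $v=(v_1,v_2,\dots)$, define

$$\vartheta_j(h)=\frac1j\sum_{e\mid j}\mu(j/e)h^{j-e},\qquad \nu_d(v)=\sum_{e\mid d}v_e\,\vartheta_{d/e}(Q^e).$$

Set $G_0=1$ and, for $N\ge1$,

$$G_N(\nu,a;h)=(\nu-a)\prod_{i=1}^{N-1}(\nu-ih)=(\nu-a)\sum_{j=0}^{N-1}s(N,N-j)\,h^j\nu^{N-1-j}.$$

Let $\sigma\in\mathfrak S_n$ have $m_d$ cycles of length $d$. Let $D$ be any finite set of positive integers that contains the cycle lengths and is closed under taking divisors. For a sequence $c$ of polynomials in $x,y$, put

$$\Theta_\sigma(c)=\prod_{d\in D}\big(d(1-q^d)\big)^{m_d}\sum_{\substack{k,a\in\mathbb Z^D\\0\le a\le k}}\ \prod_{d\in D}\frac{(-1)^{k_d-a_d}\,q^{dk_d}}{a_d!\,(k_d-a_d)!}\,G_{k_d+m_d}\big(\nu_d(c+a),a_d;Q^d\big).\tag{2}$$

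The sum converges $q$-adically, as in (1). Finite sequences are padded with zeros.

**Theorem A.** Let $\sigma\in\mathfrak S_n$.

1. For $r\ge1$ and $n\ge2$, we have $\chi_\sigma(T_{r,n})=\Theta_\sigma(1,0)$.
2. If $n\ge3$ and $\sigma$ has no fixed point, then, with $r=1$,
$$\chi_\sigma(\overline{\mathcal M}_{0,n})=\Theta_\sigma(1,0)-\frac{q}{2(1+q)}\big(\Theta_\sigma(2,0)-\Theta_\sigma(0,1)\big).$$
3. If $V$ is smooth and projective of dimension $r$, then $\chi_\sigma(V[n])=\Theta_\sigma(c)$, where $c_d=\frac1d\sum_{e\mid d}\mu(d/e)\,\chi_{\rm id}(V)(x^e,y^e)$.

Part 1 with $r=1$ covers the permutations of the marked points that have a fixed point. So parts 1 and 2 give the whole character of $H^*(\overline{\mathcal M}_{0,n})$.

For some conjugacy classes, (2) collapses to the shape of (1).

**Corollary 1.** Suppose $\sigma$ has $f$ fixed points and $t$ other cycles, of distinct prime lengths $d_1,\dots,d_t$. Then

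$$\chi_\sigma(T_{r,n})=(1-q)^f\prod_{i=1}^t\big(1-q^{r(d_i-1)}\big)\sum_{k,j\ge0}s(k+f,k+f-j)\,S(k+f+t-j,k+1)\,q^{k+rj}.$$

Formula (1) is the case $r=1$, $t=0$. For a second example, take $r=1$ and cycle type $(2,3)$. The trace on $H^*(\overline{\mathcal M}_{0,6})$ is then $1+2q+2q^2+q^3$.

In a fixed cohomological degree we obtain a finite expansion that is uniform in $n$. For a sequence $k$ of nonnegative integers, write $|k|=\sum dk_d$ and $\beta_d=1+\sum_{e\mid d}ek_e$. Give $m_d$ weight $d$.

**Corollary 2.** For each $i$ there are polynomials $\Pi_{i,k}\in\mathbb Q[m_1,m_2,\dots]$, of weighted degree at most $2(i-|k|)$, such that for all $n\ge2$ and $\sigma\in\mathfrak S_n$,

$$\operatorname{tr}\big(\sigma\mid H^{2i}(\overline{\mathcal M}_{0,n+1})\big)=\sum_{|k|\le i}\Pi_{i,k}\prod_d\beta_d^{\,m_d}.$$

If $|k|=i$, then $\Pi_{i,k}=\prod_d(\beta_d-dk_d)\,\beta_d^{\,k_d-1}/(d^{k_d}k_d!)$.

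Tosteson's work [T] gives qualitative results of this kind. Corollary 2 identifies the exponentials and the leading coefficients.

### 1.2. The conjecture

At $\sigma=\mathrm{id}$, Corollary 2 amounts to the expansion of Aluffi, Chen and Marcolli [ACM]:

$$\sum_{n\ge3}\dim H^{2k}(\overline{\mathcal M}_{0,n})\frac{z^{n-1}}{(n-1)!}=\sum_{m=0}^k(-1)^mp_m^{(k)}(z)\,e^{(k-m+1)z}\qquad(k\ge1).$$

The polynomial $p_m^{(k)}$ has degree $2m$ [ACM] and positive coefficients [AMN, Cor. 1.8].

A polynomial $\sum_{j=0}^Nc_jz^j$ with positive coefficients is *ultra-log-concave* (ULC) if the sequence $c_j/\binom Nj$ is log-concave. The following statement was conjectured in [ACM]. It is the part of Conjecture 1 of [AMN] that was left open there.

**Theorem B.** All the polynomials $p_m^{(k)}$, $1\le m\le k$, are log-concave. All except $p_1^{(1)}$, $p_3^{(3)}$, $p_5^{(5)}$ are ultra-log-concave.

To my knowledge, the best previous result is the computer verification of the second assertion for $m\le100$ [AMN, Prop. 5.6]. We use that verification as the base of an induction, and only for the finitely many polynomials with $m\le100$ and $k-m\le14$.

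Bérczi and Kiem [BK] proved that the Poincaré polynomials (1) are real-rooted. Theorem B concerns a different family, for which real-rootedness fails. For example, $p_2^{(3)}$ has only two real zeros.

## 2. Proof of Theorem A

The method is plethystic Lagrange inversion, in the spirit of [GL]. We first put Getzler's equation in a triangular form that can be inverted one variable at a time.

### 2.1. The triangular system

For an $\mathfrak S_n$-variety $Z$, let $\operatorname{ch}Z=\frac1{n!}\sum_\sigma\chi_\sigma(Z)\prod_d p_d^{m_d}$, where the $p_d$ are the power sums. Thus $\chi_\sigma(Z)$ is $\prod_d d^{m_d}m_d!$ times the coefficient of $\prod_d p_d^{m_d}$. We call this multiple of the coefficient the *value at $\sigma$* of a series.

Let $\psi_d$ be the substitution $x\mapsto x^d$, $y\mapsto y^d$, $p_i\mapsto p_{di}$. Put

$$N_d(f)=\frac1d\sum_{e\mid d}\mu(d/e)\,\psi_ef,\qquad X=1+p_1+\sum_{n\ge2}\operatorname{ch}T_{r,n},\qquad X_d=\psi_dX.$$

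We use three known identities:

$$1+\sum_{n\ge1}\operatorname{ch}V[n]=\prod_dX_d^{N_d(\chi_{\rm id}(V))},\tag{3}$$

$$X=1+p_1+\frac{\prod_dX_d^{N_d(Q)}-1-Q(X-1)}{Q(q-1)},\tag{4}$$

$$(1+q)\sum_{n\ge3}\operatorname{ch}\overline{\mathcal M}_{0,n}=(1+q+qp_1)X-\frac q2(X^2-X_2)\quad\text{in degrees}\ge3\quad(r=1).\tag{5}$$

Identities (3) and (4) are Getzler's [G2]; see [G1] for $r=1$. They come from the series $\prod_d(1+p_d)^{N_d(\chi_{\rm id}(V))}$ for configuration spaces, by stratifying according to the configuration on the root component. For $T_{r,n}$ this is a configuration of at least two points of $\mathbb A^r$, modulo translations and homotheties. Identity (5) is [CKL2, Thm. 1.3(1)].

Let $\operatorname{Exp}f=\exp\sum_d\psi_df/d$, with inverse $\operatorname{Log}$. Then $\prod_d(\psi_dZ)^{N_d(f)}=\operatorname{Exp}(f\operatorname{Log}Z)$ for any series $Z$ with constant term $1$. With $U=(1-q)p_1+q(X-1)$, equation (4) reads $\operatorname{Exp}(Q\operatorname{Log}X)=1+QU$. Hence

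$$X=\operatorname{Exp}\big(Q^{-1}\operatorname{Log}(1+QU)\big).$$

Put $U_d=\psi_dU$ and $E_d=(1+Q^dU_d)^{1/Q^d}$. The binomial expansion of $E_d$ has polynomial coefficients. Since $N_j(1/Q)=\vartheta_j(Q)/Q^j$ and $\vartheta_1=1$, we obtain

$$X_d=C_dE_d,\qquad C_d=\prod_{j\ge2}E_{dj}^{\,\vartheta_j(Q^d)},\qquad U_d=(1-q^d)p_d+q^d(C_dE_d-1).\tag{6}$$

In particular, $\prod_dX_d^{c_d}=\prod_dE_d^{\nu_d(c)}$.

### 2.2. Inversion

**Lemma 3.** Let $E(u)=(1+hu)^{1/h}$, and let $u\in\mathbb Q[h,C][[w,t]]$ solve $u=w+t(CE(u)-1)$. For an indeterminate $\xi$, the coefficient of $w^m/m!$ in $E(u)^\xi$ equals each of

$$\sum_{0\le a\le k}\frac{(-1)^{k-a}t^kC^a}{a!\,(k-a)!}\,G_{k+m}(\xi+a,a;h),\qquad \sum_{k\ge0}\frac{t^kC^k}{k!}\,G_{k+m}(\xi+k,k;h)\,(1-ht)^{\frac{\xi+k}h-k-m}.$$

*Proof.* If $u=w+t\phi(u)$, Lagrange's formula gives

$$f(u)=f(w)+\sum_{k\ge1}\frac{t^k}{k!}\,\partial_w^{k-1}\big(f'(w)\phi(w)^k\big).$$

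For $N\ge1$, direct differentiation gives

$$\partial_w^{N-1}\big((E^\xi)'E^a\big)=G_N(\xi+a,a;h)\,(1+hw)^{\frac{\xi+a}h-N}.$$

For the first expression, take $\phi=CE-1$ and expand $\phi^k$ binomially. For the second, take $\phi=CE$ and replace $w$ by $w-t$. ∎

**Proposition 4.** The value at $\sigma$ of $\prod_dX_d^{c_d}$ is $\Theta_\sigma(c)$. With $\nu_d=\nu_d(c+k)$, it also equals

$$\sum_{k\in\mathbb Z_{\ge0}^D}\ \prod_{d\in D}\frac{q^{dk_d}}{k_d!}\big(d(1-q^d)\big)^{m_d}\,G_{k_d+m_d}(\nu_d,k_d;Q^d)\,(1-q^dQ^d)^{\nu_d/Q^d-k_d-m_d}.\tag{7}$$

*Proof.* Set $p_d=0$ for $d\notin D$. No multiple of such a $d$ lies in $D$, so $U_d=0$ and $E_d=1$.

We expand the factors of $\prod_{d\in D}E_d^{\nu_d(c)}$ in increasing order of $d$. By (6), Lemma 3 applies to any power of $E_d$, with

$$h=Q^d,\qquad t=q^d,\qquad w=(1-q^d)p_d,\qquad C=C_d.$$

Use the first expression in the lemma, with summation indices $k_d,a_d$. The factor $C_d^{a_d}$ adds $a_d\vartheta_j(Q^d)$ to the exponent of $E_{dj}$ for each $j\ge2$. These factors have not yet been expanded. So when $E_d$ is reached, its exponent is

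$$\xi=\nu_d(c)+\sum_{e\mid d,\ e<d}a_e\vartheta_{d/e}(Q^e)=\nu_d(c+a)-a_d.$$

After the last step, $p_d$ occurs only through the powers of $w=(1-q^d)p_d$. Taking the value at $\sigma$ gives (2). The second expression in Lemma 3 gives (7) in the same way. ∎

Parts 1 and 3 of Theorem A now follow from the definition of $X$ and from (3). Part 2 follows from (5), because $p_1X$ has value $0$ at a permutation without fixed points. ∎

*Proof of Corollary 1.* Take $D=\{1,d_1,\dots,d_t\}$. For $d=d_i$, the index $a_d$ occurs only in the factor indexed by $d$. There $G_{k_d+1}$ is a polynomial in $a_d$ of degree $k_d$, with leading coefficient $(1+a_1)(1-Q^{d-1})/d$. The alternating sum over $a_d$ extracts this coefficient, and the sum over $k_d$ cancels $1-q^d$.

What remains, apart from the stated prefactor, is

$$\sum_{0\le a\le k}\frac{(-1)^{k-a}q^k}{a!\,(k-a)!}\,(1+a)^t\,G_{k+f}(1+a,a;Q).$$

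Insert the Stirling expansion of $G_{k+f}$ and use $\sum_a\frac{(-1)^{k-a}}{a!(k-a)!}(1+a)^{N-1}=S(N,k+1)$. If $k=f=0$, the term is $1=s(0,0)S(t,1)$. ∎

*Proof of Corollary 2.* Use (7) with $r=1$, $c=(1,0)$ and $D\supseteq\{1,\dots,2i\}$. The term indexed by $k$ is the product of $q^{|k|}\prod_d\beta_d^{m_d}$ and the two series

$$\prod_d\frac{G_{k_d}(\nu_d,k_d;q^d)}{k_d!}(1-q^{2d})^{\nu_d/q^d-k_d},\qquad \prod_d\prod_{j=0}^{m_d-1}\frac{d\nu_d-d(k_d+j)q^d}{\beta_d(1+q^d)}.$$

The definition of $\vartheta_j$ gives $d\nu_d\equiv\beta_d \pmod{q^{\lceil d/2\rceil}}$. So for $|k|\le i$, the factors with $d>2i$ are $1$ modulo $q^{i+1}$. To that order the first series does not depend on $\sigma$, and its constant term is the stated product.

The second series has constant term $1$. In the logarithm of its $(d,j)$ factor, the coefficient of $q^N$ vanishes unless $d\le2N$, and it is a polynomial in $j$ of degree at most $\lfloor N/d\rfloor$. Summing over $j<m_d$ gives a polynomial in $m_d$ of weighted degree at most $d(\lfloor N/d\rfloor+1)\le2N$. Exponentiation preserves the bound $2N$. ∎

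## 3. Proof of Theorem B

The notation of this section is independent of Section 2. Fix $\ell=k-m\ge0$, and put $a=\ell+1$ and $b=2a-1$. By [AMN, Thm. 1.6], $p_m^{(m+\ell)}=\frac{a^\ell}{a!}f_m$, where

$$\sum_{m\ge0}f_m(z)u^m=e^{-az}\big((1+u)(1-u(z+1))\big)^{-a/u-\ell}\prod_{j=0}^{\ell-1}\Big(1+\frac{ju}a\Big).$$

The logarithmic $z$-derivative of the right side is $u(az+b)/(1-u(z+1))$. Hence $f_0=1$ and

$$f_m'=(z+1)f_{m-1}'+(az+b)f_{m-1}.\tag{8}$$

### 3.1. Reduction to one inequality

**Lemma 5.** Suppose $f_{m-1}$ is ULC. Then $f_m$ satisfies the ULC inequalities at the indices $2,\dots,2m-1$. Thus $f_m$ is ULC if and only if

$$(2m-1)f_m'(0)^2\ge2m\,f_m(0)f_m''(0).\tag{$\star$}$$

*Proof.* We use two results of Brändén and Huh [BH, Ex. 2.26 and Thm. 3.4].

- A bivariate form with positive coefficients is Lorentzian if and only if its coefficient sequence is ULC.
- A homogeneous linear operator that preserves stability and nonnegativity of coefficients preserves Lorentzian polynomials.

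Here *stable* means nonvanishing when all variables lie in the open upper half-plane.

The homogenization of the operator in (8) is

$$P\longmapsto y(z+y)\,\partial_zP+(az+by)P=y(z+y)\,P\cdot\Big(\frac{\partial_zP}P+\frac ay+\frac\ell{z+y}\Big).$$

It clearly preserves nonnegativity of coefficients. If $P$ is stable and $\operatorname{Im}z,\operatorname{Im}y>0$, then $\operatorname{Im}(\partial_zP/P)\le0$, so the last factor has negative imaginary part. Thus the operator preserves stability, and $f_m'$ is ULC of degree $2m-1$.

Write $f_m=\sum c_jz^j$. Since $jc_j/\binom{2m-1}{j-1}=2m\,c_j/\binom{2m}j$, the inequalities at $j\ge2$ follow. The inequality at $j=1$ is $(\star)$. ∎

**Proposition 6.** Inequality $(\star)$ holds if $m\ge101$. If $\ell\ge15$, it holds for all $m\ge1$.

*Proof of Theorem B from Proposition 6.* Ultra-log-concavity follows from Lemma 5 by induction on $m$. For $\ell\ge15$, start from $f_0=1$. For $\ell\le14$, use [AMN, Prop. 5.6] up to $m=100$.

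For the three exceptions, Lemma 5 leaves only $c_1^2\ge c_0c_2$ to check. Their triples $(c_0,c_1,c_2)$ are $(1,1,\frac12)$, $(\frac23,\frac52,\frac{17}4)$ and $(\frac{71}{120},\frac{89}{24},\frac{505}{48})$. Each satisfies this inequality and violates $(\star)$. ∎

The rest of the paper proves Proposition 6.

### 3.2. Basic identities

Put $A_m=f_m(0)>0$, $S_m=\sum_{j<m}A_j$ and $T_m=\sum_{j<m}S_j$. Terms with negative index are zero. Equation (8) gives

$$f_m'(0)=bS_m,\qquad f_m''(0)=b(b+1)T_m+aS_m.\tag{9}$$

The generating function of the $A_m$ is

$$A(u)=(1-u^2)^{-a/u-\ell}\prod_{j<\ell}(1+ju/a).$$

Write $uA'/A=\sum_{i\ge1}\alpha_iu^i$ and $r_i=b-\alpha_i$. With $\pi_i=\sum_{j=1}^{a-2}(j/a)^i$, we have

$$r_i=t_i+(-1)^i,\qquad t_i=\begin{cases}\frac{2a}{i+1}-\pi_i&i\text{ odd},\\[2pt] \pi_i&i\text{ even}.\end{cases}$$

Comparing coefficients in $uA'=A\sum\alpha_iu^i$ gives

$$mA_m=\sum_i\alpha_iA_{m-i}=bS_m-\sum_ir_iA_{m-i}.\tag{10}$$

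Sum (10) over all indices below $m$, and use $\sum_{j<m}jA_j=(m-1)S_m-T_m$. This gives

$$(b+1)T_m=(m-1)S_m+\sum_ir_iS_{m-i}.\tag{11}$$

Finally, let $B(u)=A(u)/(1+u)=\sum B_ju^j$, so that $A_j=B_j+B_{j-1}$.

We repeatedly use *Abel comparison*: if $w_i\ge0$ is nonincreasing, and each partial sum of $(x_i)$ is at most the corresponding partial sum of $(y_i)$, then $\sum w_ix_i\le\sum w_iy_i$.

### 3.3. The case $\ell\ge1$

Here $a\ge2$. The $\pi_i$ are nonincreasing. Comparison with $\int_0^1x^i\,dx$ gives

$$\frac a{i+1}-2\le\pi_i\le\frac a{i+1}.\tag{12}$$

So $t_i\ge0$ for all $i$, and $t_i\ge a/(i+1)$ for odd $i$. We also have

$$\pi_1=\frac{(a-1)(a-2)}{2a},\qquad\alpha_1=a+\pi_1\ge2,\qquad r_1=\frac a2+\frac12-\frac1a>0.$$

Put $d_i=\alpha_{i+1}-\alpha_i=r_i-r_{i+1}$.

**Lemma 7.** For all $i\ge1$:

- (a) $r_i+r_{i+1}\ge0$.
- (b) $d_1\ge0$ and $d_i+d_{i+1}\ge0$. In particular, $\alpha_i\ge\alpha_1$.
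- (c) $d_i\ge-2$.
- (d) $r_3\le\frac35r_1$.

*Proof.* (a) The sum equals $t_i+t_{i+1}$.

(b) First, $d_1=a-2-\pi_1-\pi_2\ge a-2-2\pi_1\ge0$. For even $i$, we have $d_i+d_{i+1}=\pi_i-\pi_{i+2}\ge0$. For odd $i$, with $x_j=j/a$,

$$d_i+d_{i+1}=2a\int_0^1x^i(1-x^2)\,dx-\sum_{j=1}^{a-2}x_j^i(1-x_j^2).$$

On $[x_j,x_{j+1}]$ we have $x^i\ge x_j^i$, and the mean of the nonnegative concave function $1-x^2$ is at least $\frac12(1-x_j^2)$. So the difference is nonnegative.

(c) For odd $i$, $d_i=t_i-\pi_{i+1}-2$. For even $i$, $d_i=2+\pi_i+\pi_{i+1}-\frac{2a}{i+2}$. Both are at least $-2$ by (12).

(d) Since $\pi_3=\pi_1^2/a$,

$$\tfrac35r_1-r_3=\frac a{20}-\frac15+\frac{53}{20a}-\frac3{a^2}+\frac1{a^3}\ge\frac{a^2-4a+23}{20a}>0.\qquad∎$$

The coefficients of $\log\big((1-u)B\big)$ are $(\alpha_i+(-1)^i-1)/i$, which are nonnegative by (b). Hence **the sequences $B_j$ and $A_j$ are positive and nondecreasing**.

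Define

$$\gamma=\frac1{\alpha_1-1/2}=\frac{2a}{3a^2-4a+2},\qquad\kappa=\begin{cases}7/15&2\le a\le9,\\2/3&a\ge10.\end{cases}$$

The product $r_1\gamma=\frac{a^2+a-2}{3a^2-4a+2}$ is at most $\frac23$ for $a\ge2$, and at most $\frac5{12}$ for $a\ge10$. Therefore $1-\frac45r_1\gamma\ge\kappa$. Also $b\gamma\le\frac32$ for $a\ge8$.

The main estimate controls the ratios $g_j=S_j/A_j$ and their increments $\delta_j=g_j-g_{j-1}$. Note that $g_0=0$.

**Lemma 8.** For all $j\ge1$, we have $\kappa g_j/j\le\delta_j\le\gamma$.

*Proof.* Let $n\ge0$ and assume the bounds for $1\le j\le n$. From (10),

$$(n+1)A_{n+1}=(n+\alpha_1)A_n+\sum_{i=1}^nd_iA_{n-i},\qquad nA_n=\alpha_1S_n+\sum_{i=1}^nd_iS_{n-i}.$$

Substitute these into $(n+1)A_{n+1}\delta_{n+1}=S_{n+1}+nS_n+nA_n-g_n(n+1)A_{n+1}$. The result is

$$(n+1)A_{n+1}\delta_{n+1}=S_{n+1}-\sum_{i=1}^nd_iA_{n-i}(g_n-g_{n-i})=S_{n+1}-\sum_{k=1}^n\delta_{n+1-k}D_k,\tag{13}$$

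where

$$D_k=\sum_{i=k}^nd_iA_{n-i}=d_kB_{n-k}+\sum_{i=k+1}^n(d_{i-1}+d_i)B_{n-i}.$$

The coefficients $d_{i-1}+d_i$ are nonnegative. Their sum is $r_k+r_{k+1}-r_n-r_{n+1}\le r_k+r_{k+1}$. Since the $B_j$ are nondecreasing,

$$d_kB_{n-k}\le D_k\le2r_kB_{n-k}.$$

Write $x^\pm=\max(\pm x,0)$. By Lemma 7, $d_1\ge0$, no two consecutive $d_k$ are negative, and $d_k^-\le2$. Also, $(r_k^+)$ is bounded termwise by $r_1\cdot(1,1,\frac35,1,\frac35,1,\dots)$. So for every $N$,

$$\sum_{k\le N}d_k^-\le\tfrac12(2N+1),\qquad\sum_{k\le N}2r_k^+\le\tfrac45r_1(2N+1).$$

Now $S_{n+1}=B_n+2\sum_{k\ge1}B_{n-k}$, and the partial sums of $(1,2,2,\dots)$ are $2N+1$. Abel comparison and $0\le\delta_{n+1-k}\le\gamma$ therefore give

$$-\tfrac12\gamma S_{n+1}\le\sum_k\delta_{n+1-k}D_k\le\tfrac45r_1\gamma S_{n+1}.$$

Dividing (13) by $S_{n+1}$, we obtain

$$\kappa\le\frac{n+1}{g_{n+1}}\,\delta_{n+1}\le1+\frac\gamma2=\alpha_1\gamma.$$

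By (10), $(n+1)/g_{n+1}$ is a weighted mean of the $\alpha_i$, so it is at least $\alpha_1$. Both bounds follow for $j=n+1$. ∎

Now fix $m\ge1$. The weights $w_i=A_{m-i}/S_m$, $1\le i\le m$, are nonincreasing and sum to $1$. Write $\langle x_i\rangle=\sum_i w_ix_i$, and put

$$\lambda=m/g_m=b-\langle r_i\rangle.$$

The partial sums of $(r_i)$ are nonnegative, by Lemma 7(a) and $r_1>0$. So $\lambda\le b$, and $w_1\le A_m/S_m\le b/m$.

Lemma 8 gives $g_{j-1}\le(1-\kappa/j)g_j$. Since $(1-\frac{\kappa i}m)(1-\frac\kappa{m-i})\le1-\frac{\kappa(i+1)}m$, induction on $i$ gives $g_{m-i}\le(1-\kappa i/m)g_m$. That is,

$$\lambda(g_m-g_{m-i})\ge\kappa i.\tag{14}$$

**Step 1: rewriting $(\star)$.** By (9), inequality $(\star)$ says

$$bg_m-(b+1)\frac{T_m}{S_m}\ge\frac ab+\frac b{2\lambda}=1+\frac1{2b}+\frac{\langle r_i\rangle}{2\lambda}.$$

By (10) and (11), the left side is $1+\langle r_i(g_m-g_{m-i})\rangle$. Put $Y=\langle(-1)^{i+1}(g_m-g_{m-i})\rangle$. Then $(\star)$ is equivalent to

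$$\lambda\langle t_i(g_m-g_{m-i})\rangle-\tfrac12\langle r_i\rangle\ge\frac\lambda{2b}+\lambda Y.$$

We bound $Y$ in two ways. Since the weights are nonincreasing,

$$Y=\sum_k\delta_{m+1-k}\sum_{i\ge k}(-1)^{i+1}w_i\le\gamma\sum_kw_k=\gamma.$$

Summing the alternating sums directly, and using $B_{m-1}\le A_m/2$,

$$Y=\frac{B_{m-1}}{A_m}-\frac{S_m-B_{m-1}}{2S_m}\le\frac{A_m}{4S_m}\le\frac b{4m}.$$

Put $F_i=\kappa it_i-\frac12r_i=(\kappa i-\frac12)t_i-\frac12(-1)^i$. By (14), it suffices to prove

$$\langle F_i\rangle\ge\frac12+\min\Big(b\gamma,\ \frac{b^2}{4m}\Big).\tag{15}$$

**Step 2: a lower bound for $\langle F_i\rangle$.** Let

$$\varphi_i=\kappa\,\frac{13a+2}{14}-\Big(\kappa+\frac12\Big)\frac a{2\lceil i/2\rceil}.$$

We claim that for odd $i$,

$$F_i\ge\varphi_i,\qquad F_i+F_{i+1}\ge\varphi_i+\varphi_{i+1}.\tag{16}$$

If $\kappa i\ge\frac12$, the first inequality follows from $t_i\ge a/(i+1)$. Otherwise $i=1$ and $a\le9$, and then $F_1=\frac12-\frac{t_1}{30}>0>\varphi_1$.

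For the second inequality, write

$$F_i+F_{i+1}=2\kappa a-\Big(\kappa+\frac12\Big)\frac{2a}{i+1}-\kappa\big(i\pi_i-(i+1)\pi_{i+1}\big)+\frac{\pi_i-\pi_{i+1}}2.$$

The maximum of $ix^i-(i+1)x^{i+1}$ on $[0,1]$ is $(\frac i{i+1})^{2i+1}<e^{-2}<\frac17$. Hence $i\pi_i-(i+1)\pi_{i+1}\le(a-2)/7$, which proves (16).

Abel comparison now gives $\langle F_i\rangle\ge\langle\varphi_i\rangle$. Let $H_K$ be the $K$-th harmonic number. Since $w_i\le b/m$, for every $K\ge1$ we have

$$\Big\langle\frac1{2\lceil i/2\rceil}\Big\rangle\le\frac1{2K}+\frac bm\sum_{i\le2K}\Big(\frac1{2\lceil i/2\rceil}-\frac1{2K}\Big)=\frac1{2K}+\frac bm(H_K-1).$$

**Step 3: verifying (15).**

*Case $2\le a\le9$, $m\ge101$.* Take $K=4$. It suffices that

$$\frac{13a+2}{30}-\frac{29a}{30}\Big(\frac18+\frac{13b}{1212}\Big)-\frac12-\frac{b^2}{404}\ge0.$$

With $b=2a-1$, the left side is concave in $a$. It exceeds $0.10$ at $a=2$ and $0.07$ at $a=9$.

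*Case $10\le a\le15$, $m\ge101$.* The right side of (15) is at most $2$. With $K=2$, the left side is at least

$$\frac{13a+2}{21}-\frac{7a}6\Big(\frac14+\frac b{202}\Big).$$

This is concave in $a$. It exceeds $2.2$ at $a=10$ and $2.4$ at $a=15$.

*Case $a\ge16$, any $m\ge1$.* Here $t_1=r_1+1\ge9$ and $\pi_2\ge a/3-2>3$, so $F_1\ge2$ and $F_2\ge2$. For $i\ge3$,

$$\varphi_i\ge\frac{13a+2}{21}-\frac{7a}{24}>2.$$

By (16) and Abel comparison, $\langle F_i\rangle\ge2$, which gives (15).

This proves Proposition 6 for $\ell\ge1$.

### 3.4. The case $\ell=0$

Now $a=b=1$. Put

$$L=\log A=\sum_{k\ge1}\frac{u^{2k-1}}k,\qquad R=\sum_ir_iu^i=L-\frac u{1+u}.$$

Inequality $(\star)$ reads $(2m-1)S_m^2\ge2mA_m(2T_m+S_m)$. Since $S_m^2\ge2mA_mS_m-m^2A_m^2$, it suffices to prove

$$\Omega_m:=2T_m-(2m-2)S_m+m^2A_m\le\tfrac12mA_m.\tag{17}$$

Let $\theta=u\,d/du$ and $S(u)=\sum S_mu^m=uA/(1-u)$. Equation (10) says $S=\theta A+RA$, that is, $\theta L=\frac u{1-u}-R$. Together with (11), this gives

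$$\sum_m\Omega_mu^m=RS+S-\theta(RA)=\Big(R^2+\frac u{1-u}-\theta R\Big)A=(L^2+L)A-2uLB.$$

The coefficients of $\log B$ are $(1-t_i)/i\ge0$, so $B$ has nonnegative coefficients. Hence $\Omega_m\le[u^m](L^2+L)A$.

Next, $RA=((1+u)L-u)B=LA-uB$. These two expressions give

$$0\le S_j-jA_j\le[u^j]LA.\tag{18}$$

So $S_j/j$ is nonincreasing. A Cesàro limit is also an Abel limit, so the limit of $S_j/j$ is $\lim_{u\to1^-}(1-u)A(u)=\frac12$. Thus $S_m\ge m/2$.

The values $A_0,\dots,A_3$ are $1,1,\frac12,\frac23$. For $j\ge4$, we have $A_j\le S_j/j\le S_4/4=\frac{19}{24}$. Hence $A_j\le\frac45$ for all $j\ge2$.

Let $n=\lceil m/2\rceil$. Up to degree $m$, the coefficients of $L$ sum to $H_n$, and those of $L^2$ sum to at most $H_n^2$. Each nonzero coefficient of $L^2+L$ has the form $1/k$ or $2H_{k-1}/k$, and so is at most $1$. With (18), we obtain

$$mA_m\ge\frac m2-H_n,\qquad\Omega_m\le\frac45(H_n^2+H_n)+\frac25.$$

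So (17) follows from

$$\frac45H_n^2+\frac{13}{10}H_n+\frac25\le\frac{2n-1}4.$$

At $n=51$ we have $H_n<4.6$, so the left side is below $23.4$, while the right side is $25.25$. When $n\ge51$ increases by one, the right side increases by $\frac12$. The left side increases by at most $(1.6H_{n+1}+1.3)/(n+1)<\frac12$. Hence (17) holds for all $m\ge101$.

This completes the proofs of Proposition 6 and Theorem B. ∎

## References

- [ACM] P. Aluffi, S. Chen, M. Marcolli, *Log concavity of the Grothendieck class of $\overline{\mathcal M}_{0,n}$*, J. Algebraic Combin. 61 (2025), 47.
- [AMN] P. Aluffi, M. Marcolli, E. Nascimento, *Explicit formulas for the Grothendieck class of $\overline{\mathcal M}_{0,n}$*, Moduli 2 (2025), e19; arXiv:2406.13095. Numbering follows the version dated July 2024.
- [BH] P. Brändén, J. Huh, *Lorentzian polynomials*, Ann. of Math. 192 (2020), 821–891.
- [BK] G. Bérczi, Y.-H. Kiem, *Real-rootedness of the Poincaré polynomials of $\overline{\mathcal M}_{0,n}$: an AI-assisted proof*, arXiv:2605.29151.
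- [BM] J. Bergström, S. Minabe, *On the cohomology of moduli spaces of (weighted) stable rational curves*, Math. Z. 275 (2013), 1095–1108.
- [C] G. Cotti, *On the Betti numbers, Poincaré polynomials, and Euler characteristics of $\overline{\mathcal M}_{0,n}$*, arXiv:2607.26755.
- [CGK] L. Chen, A. Gibney, D. Krashen, *Pointed trees of projective spaces*, J. Algebraic Geom. 18 (2009), 477–509.
- [CKL1] J. Choi, Y.-H. Kiem, D. Lee, *Representations on the cohomology of $\overline{\mathcal M}_{0,n}$*, arXiv:2203.05883.
- [CKL2] J. Choi, Y.-H. Kiem, D. Lee, *Recursive algorithm and log-concavity of representations on the cohomology of $\overline{\mathcal M}_{0,n}$*, arXiv:2408.10728.
- [EFMPV] C. Eur, L. Ferroni, J. Matherne, R. Pagaria, L. Vecchi, *Building sets, Chow rings, and their Hilbert series*, arXiv:2504.16776.
- [FPV] L. Ferroni, R. Pagaria, L. Vecchi, *The Poincaré polynomial of the type B analogue of $\overline{\mathcal M}_{0,n+1}$*, arXiv:2603.01956.
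- [G1] E. Getzler, *Operads and moduli spaces of genus 0 Riemann surfaces*, arXiv:alg-geom/9411004.
- [G2] E. Getzler, *Mixed Hodge structures of configuration spaces*, arXiv:alg-geom/9510018.
- [GL] I. Gessel, G. Labelle, *Lagrange inversion for species*, J. Combin. Theory Ser. A 72 (1995), 95–117.
- [L] H. Liu, *Poincaré polynomials of heavy-light Hassett spaces*, arXiv:2609.03268.
- [R] E. Rains, *The action of $S_n$ on the cohomology of $\overline M_{0,n}(\mathbb R)$*, arXiv:math/0601573.
- [T] P. Tosteson, *Stability in the homology of Deligne–Mumford compactifications*, arXiv:1801.03894; *Categorifications of rational Hilbert series and characters of $FS^{op}$ modules*, arXiv:2105.01711.
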